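\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tD}{\widetilde{\mathbb{D}}}
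\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\Sel}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\brho}{\boldsymbol{\rho}}

\title[Fine Selmer groups and Coleman families]{An exact sequence for fine Selmer groups and applications to Coleman families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Nuccio, Ochiai and Ray on the integral Galois representation of a Coleman family and on the Iwasawa invariants of its fine Selmer groups. The statements about $\mu$ and $\lambda$ both follow from one four-term exact sequence, which comes from Shapiro's lemma and is valid modulo every ideal of the coefficient ring. No hypothesis on the residual representation is required.
\medskip

\noindent\textsc{R\'esum\'e.} Nous donnons des preuves courtes des th\'eor\`emes de Nuccio, Ochiai et Ray sur la repr\'esentation galoisienne enti\`ere d'une famille de Coleman et sur les invariants d'Iwasawa de ses groupes de Selmer fins. Les \'enonc\'es sur $\mu$ et $\lambda$ r\'esultent d'une m\^eme suite exacte \`a quatre termes, issue du lemme de Shapiro et valable modulo tout id\'eal de l'anneau des coefficients. Aucune hypoth\`ese sur la repr\'esentation r\'esiduelle n'est n\'ecessaire.
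\end{abstract}

\maketitle

\section{Introduction}
We fix once and for all an odd prime $p$ and an integer $N\geq 1$ not divisible by $p$. Let $S$ consist of $\infty$ and the primes dividing $Np$, let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S$, and put $G=\Gal(\Q_S/\Q)$.

A Coleman family \cite{Col97} interpolates eigenforms $f_k$ of level $Np$ and fixed slope, whose weights $k$ run through an infinite set $Z$ of integers in a small $p$-adic disc. Its Fourier coefficients lie in a power series ring $\bA=\OO[\![X]\!]$ over a ring of $p$-adic integers, and each $k\in Z$ gives a prime $P_k$ with $\bA/P_k=\OO$. Precise definitions are in Section~\ref{sec:prelim}. Let $\rho_k$ be Deligne's representation attached to $f_k$, acting on a space $V_k$. The purpose of this article is to simplify the proofs of the two theorems of Nuccio, Ochiai and Ray \cite{NOR} about such families. The first one provides the object to be studied.

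\begin{introtheorem}[see Theorem~\ref{thm:rep}]\label{intro:rep}
There is a continuous representation $\brho\colon G\to\Aut_{\bA}(\TT)$, with $\TT$ free of rank two over $\bA$, whose pseudo-representation interpolates those of the $\rho_k$. For every $k\in Z$, the quotient $T_k=\TT/P_k\TT$ is isomorphic to a stable lattice in $V_k$.
\end{introtheorem}

This is \cite[Theorem~1]{NOR}, which goes back to the preprint \cite{NO16}; see \cite{LZ16} for a geometric construction. The proof in \cite{NOR} glues pseudo-representations one weight at a time, builds a representation over $\bA[1/p]$, finds a stable lattice, and makes it free by passing to its double dual. We write down the matrices over $\bA$ directly, by combining three known devices. These are Wiles' formulas for pseudo-representations \cite{Wil88}, the embedding of a compact ring in the product of its specializations (compare \cite[\S7.1]{Che04}), and the use of unique factorization to realize a pseudo-representation, as in Bella\"iche--Chenevier \cite[\S1.6]{BC09}.

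The main result of \cite{NOR} concerns the Pontryagin dual $\Y_k$ of the fine Selmer group of $V_k/T_k$ over $\Q(\mu_{p^\infty})$, and its counterpart $\Y$ for the whole family. The vanishing of the $\mu$-invariant of $\Y_k$ is the analogue for $f_k$ of Conjecture~A of Coates and Sujatha \cite{CS05}.

\begin{introtheorem}[see Theorems~\ref{thm:mu} and~\ref{thm:lambda}]\label{intro:main}
Let $\TT$ be any module as in Theorem~\ref{intro:rep}, and let $\eta$ be a character of $\Gal(\Q(\mu_p)/\Q)$. Then $\mu(\Y_k^\eta)=0$ for one $k\in Z$ if and only if $\mu(\Y_k^\eta)=0$ for all $k\in Z$, if and only if $\Y^\eta$ is finitely generated over $\bA$. When these conditions hold,
\[
\lambda(\Y_k^\eta)=\rank_{\bA}\Y^\eta\qquad\text{for all but finitely many }k\in Z.
\]
\end{introtheorem}

This is proved in \cite[Theorems~2, 7.1 and~7.3]{NOR} under the further hypothesis that the residual representation is irreducible on a decomposition group at $p$. It was preceded by the work of Jha and Sujatha \cite{JS11} on Hida families, and by that of Greenberg--Vatsal \cite{GV00} and Emerton--Pollack--Weston \cite{EPW} on ordinary Selmer groups. The method of \cite{NOR} is to prove a control theorem for the map $\Y/P_k\Y\to\Y_k$, using Greenberg's results on cyclotomic deformations and a computation of local coinvariants. The statement on $\mu$ then takes a second comparison, with the residual Selmer group, and the statement on $\lambda$ takes the structure theory of $\bA$-modules.

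We use no control theorem. Instead we consider the functions on the set of primes of $\Q_S$ above $Np$, modulo the constant functions. They yield three compact $\bA$-modules $U_0,U_1,U_2$, the first two finitely generated, and for \emph{every} ideal $I$ an exact sequence
\[
0\longrightarrow \Y_I\longrightarrow U_2/IU_2\longrightarrow U_1/IU_1\longrightarrow U_0/IU_0\longrightarrow 0,
\]
where $\Y_I$ is the dual fine Selmer group attached to $\TT/I\TT$. The assertion on $\mu$ is then Nakayama's lemma for $U_2$, and the assertion on $\lambda$ is the additivity of ranks.

This sequence has well-known relatives. The Poitou--Tate sequence contains a segment of the same shape, with an Iwasawa cohomology group $H^2_{\mathrm{Iw}}$ in place of $U_2$. Deo, Ray and Sujatha \cite[\S3]{DRS} reduce that group modulo a uniformizer to obtain a residual criterion for $\mu=0$; see also \cite{LS18,SW18} for the residual nature of Conjecture~A. That one should modify a Selmer group by local $H^0$-terms to gain good base change is a principle of Nekov\'a\v{r}'s theory \cite{Nek06}. Finally, functions modulo constants give the usual description of the relative cohomology of a group and a family of subgroups \cite{BE78}. Our contribution is to apply this last description to the problem. It presents the dual of $U_2$ as a group of invariants, so that base change is immediate and no arithmetic duality is needed.

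Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:rep} proves Theorem~\ref{intro:rep}. The exact sequence is constructed in Section~\ref{sec:selmer}, and Theorem~\ref{intro:main} is deduced in Section~\ref{sec:invariants}. Section~\ref{sec:examples} gives examples that the hypothesis of \cite{NOR} excludes.

\section{Preliminaries on Coleman families}\label{sec:prelim}
Let $\K$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and residue field $\kappa$.

\begin{defn}
Let $k_0$ be an integer, let $0\leq\alpha<k_0-1$ and let $r_0\in p^{\Q}$. A Coleman family of slope $\alpha$ on the disc $|T-k_0|\leq r_0$ is a sequence $(a_n)_{n\geq 1}$ of $\K$-rigid analytic functions on this disc, bounded by $1$, with the following property. For every integer $k>\alpha+1$ in the disc, $f_k=\sum a_n(k)q^n$ is a normalized cuspidal eigenform of weight $k$, level $\Gamma_1(Np)$ and slope $\alpha$.
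\end{defn}

Such a family is the datum of both theorems. As for existence, let $f$ be a normalized cuspidal eigenform of weight $k_0$ and level $\Gamma_1(Np)$, new away from $p$, of slope less than $k_0-1$. Suppose that $a_p(f)^2\neq\varepsilon_N(p)p^{k_0-1}$, where $\varepsilon_N$ is the prime-to-$p$ part of its character. Then $f=f_{k_0}$ for some family, by \cite[Corollary~B5.7.1]{Col97}.

Fix a family, and enlarge $\K$ so that $r_0=|e_0|$ for some $e_0\in\K$. Set
\[
X=\frac{T-k_0}{e_0},\qquad \bA=\OO[\![X]\!],\qquad Z=\{k\in\Z : k>\alpha+1,\ |k-k_0|<r_0\}.
\]
Each $a_n$ lies in $\OO\langle X\rangle\subset\bA$, and $Z$ is infinite. For $k\in Z$, evaluation at $T=k$ is a continuous surjection $\bA\to\OO$, whose kernel we call $P_k$. The ring $\bA$ is a compact noetherian local unique factorization domain; let $\m$ be its maximal ideal. By the Weierstrass preparation theorem, a non-zero element of $\bA$ vanishes at only finitely many $k\in Z$.

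For $k\in Z$, Deligne's representation $\rho_k\colon G\to\GL(V_k)\cong\GL_2(\K)$ is continuous and odd, and $\rho_k(\Frob_\ell)$ has trace $a_\ell(k)$ for all $\ell\notin S$ \cite{Del}. It is irreducible by \cite[Theorem~2.3]{Rib77}.

\section{The family of Galois representations}\label{sec:rep}
The pseudo-representation of a matrix representation $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is the triple $(A,D,\Xi)$, where $\Xi(g,h)=B(g)C(h)$. Fix a complex conjugation $c\in G$. For each $k\in Z$, choose a basis of $V_k$ in which $\rho_k(c)=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$, and let $\pi_k$ be the resulting pseudo-representation.

\begin{theorem}\label{thm:rep}
There is a continuous homomorphism $\brho\colon G\to\GL_2(\bA)$ whose pseudo-representation specializes to $\pi_k$ at every $k\in Z$. If $\TT=\bA^2$ is the underlying module, then $\TT/P_k\TT$ is isomorphic to a stable lattice in $V_k$.
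\end{theorem}

\begin{proof}
The evaluation map $\bA\to\prod_{k\in Z}\K$ is continuous and injective. Since $\bA$ is compact, it identifies $\bA$, with its topology, with a closed subring of the product. The $\rho_k$ together form a continuous representation $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ over $\prod_k\K$. Its trace $t$ sends $\Frob_\ell$ to $a_\ell\in\bA$, so $t(G)\subseteq\bA$ by Chebotarev's theorem. As $p$ is odd, the continuous functions
\begin{gather*}
A(g)=\frac{t(g)-t(cg)}{2},\qquad D(g)=\frac{t(g)+t(cg)}{2},\\
\Xi(g,h)=B(g)C(h)=A(gh)-A(g)A(h)
\end{gather*}
take values in $\bA$ as well. By construction $(A,D,\Xi)$ specializes to $\pi_k$. It remains to replace $B$ and $C$ by $\bA$-valued functions.

The $\rho_k$ are irreducible, so $\Xi(g_0,h_0)\neq0$ for some $g_0,h_0\in G$. Let $\delta\in\bA$ be a greatest common divisor of the elements $\Xi(g,h_0)$ for $g\in G$, and put
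\[
B'(g)=\frac{\Xi(g,h_0)}{\delta}\in\bA,\qquad C'(h)=\frac{\Xi(g_0,h)}{B'(g_0)}\in\operatorname{Frac}(\bA).
\]
The identity $\Xi(g,h_0)\Xi(g_0,h)=\Xi(g,h)\Xi(g_0,h_0)$ gives
\begin{equation}\label{eq:factor}
B'(g)C'(h)=\Xi(g,h).
\end{equation}
Hence the denominator of $C'(h)$, in lowest terms, divides every $B'(g)$. These elements have no common factor, so $C'(h)\in\bA$. Both $B'$ and $C'$ are continuous, because multiplication by a non-zero element maps the compact domain $\bA$ homeomorphically onto its image. Define
\[
\brho(g)=\begin{pmatrix}A(g)&B'(g)\\C'(g)&D(g)\end{pmatrix}.
\]
Clearly $\brho(1)=1$. By \eqref{eq:factor}, the matrices $\brho(gh)$ and $\brho(g)\brho(h)$ have the same diagonal. For the other two entries, start from
\[
B(gh)=A(g)B(h)+B(g)D(h),\qquad C(gh)=C(g)A(h)+D(g)C(h).
\]
Multiplying by $C(h_0)$ and $B(g_0)$ respectively gives identities in $\bA$. Dividing those by $\delta$ and $B'(g_0)$ gives the same relations for $B'$ and $C'$. So $\brho$ is a representation, and its pseudo-representation is $(A,D,\Xi)$.

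Finally, $(\TT/P_k\TT)\otimes_\OO\K$ has the same trace as the irreducible representation $V_k$. Since $\K$ has characteristic zero, the two are isomorphic.
\end{proof}

\section{Fine Selmer groups and their specializations}\label{sec:selmer}
Let $L\subseteq\Q_S$ be a Galois extension of $\Q$ with only finitely many primes above $Np$, and put $H_L=\Gal(\Q_S/L)$. Let $M$ be a discrete $\bA$-module with a continuous $\bA$-linear action of $G$. Its fine Selmer group over $L$ is
\[
\Sel(L,M)=\Ker\Big(H^1(H_L,M)\longrightarrow\bigoplus_{v\mid Np}H^1(L_v,M)\Big).
\]
Archimedean places would impose no condition, since $p$ is odd. This group is the direct limit of the corresponding groups over the finite subextensions of $L$.

Let $\Sigma$ be the set of primes of $\Q_S$ above $Np$. It is a profinite $G$-set, being a finite disjoint union of quotients of $G$ by decomposition groups.

\begin{defn}
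Let $\cC(M)$ be the module of locally constant functions $\varphi\colon\Sigma\to M$, with the action $(g\varphi)(w)=g\varphi(g^{-1}w)$. Embed $M$ in $\cC(M)$ as the constant functions, and put $\cE(M)=\cC(M)/M$.
\end{defn}

\begin{lemma}\label{lem:sequence}
The group $\Sel(L,M)$ is the kernel of $H^1(H_L,M)\to H^1(H_L,\cC(M))$. Consequently, there is an exact sequence of $\bA[\Gal(L/\Q)]$-modules
\begin{equation}\label{eq:discrete}
0\longrightarrow M^{H_L}\longrightarrow\cC(M)^{H_L}\longrightarrow\cE(M)^{H_L}\longrightarrow\Sel(L,M)\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The $H_L$-orbits in $\Sigma$ correspond to the primes $v\mid Np$ of $L$. They are closed and finite in number, hence open. Thus $\cC(M)=\bigoplus_v\Coind_{H_v}^{H_L}M$, where $H_v\subseteq H_L$ is a decomposition group at $v$. Shapiro's lemma \cite[Chapter~I, \S6]{NSW} identifies the map in the statement with the restriction map $H^1(H_L,M)\to\bigoplus_vH^1(H_v,M)$. Its kernel is $\Sel(L,M)$, because inflation $H^1(H_v,M)\to H^1(L_v,M)$ is injective. Now \eqref{eq:discrete} is the beginning of the cohomology sequence of $0\to M\to\cC(M)\to\cE(M)\to0$.
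\end{proof}

We apply this to $F=\Q(\mu_{p^\infty})$, in which every prime has an open decomposition group. Write $H=H_F$ and $G/H=\Delta\times\Gamma$, with $\Delta=\Gal(\Q(\mu_p)/\Q)$ and $\Gamma\cong\Z_p$. For a character $\eta\colon\Delta\to\Z_p^\times$, passing to the $\eta$-component is an exact functor. We denote the Pontryagin dual $\Hom_{\OO,\mathrm{cont}}(-,\K/\OO)$ by $(-)^\vee$, and give it the contragredient Galois action.

From now on, $\TT$ is any module as in Theorem~\ref{intro:rep}.

\begin{defn}
Put $\D=\TT\otimes_{\bA}\bA^\vee$. For an ideal $I\subseteq\bA$, let $\D[I]$ be the submodule killed by $I$, and set
\[
\Y_I=\Sel(F,\D[I])^\vee,\qquad \Y=\Y_{(0)},\qquad \Y_k=\Y_{P_k}.
\]
\end{defn}

Since $\TT$ is free, $\D[P_k]=\TT\otimes_{\bA}(\bA/P_k)^\vee\cong V_k/T_k$. So $\Y_k$ is the usual dual fine Selmer group of $f_k$.

\begin{proposition}\label{prop:key}
There are compact $\bA$-modules $U_0,U_1,U_2$ with an action of $G/H$, of which $U_0$ and $U_1$ are finitely generated over $\bA$, such that for every ideal $I\subseteq\bA$ there is an equivariant exact sequence
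\begin{equation}\label{eq:key}
0\longrightarrow \Y_I\longrightarrow U_2/IU_2\longrightarrow U_1/IU_1\longrightarrow U_0/IU_0\longrightarrow 0.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
U_0=(\D^H)^\vee,\qquad U_1=(\cC(\D)^H)^\vee,\qquad U_2=(\cE(\D)^H)^\vee.
\]
An $H$-invariant function on $\Sigma$ is determined by its values on a finite set of orbit representatives. Hence $U_1$, and with it $U_0$, is a quotient of finitely many copies of $\D^\vee\cong\bA^2$.

A function is killed by $I$ exactly when its values are, so $\cC(\D[I])=\cC(\D)[I]$. Now fix $w_0\in\Sigma$. As an $\bA$-module, and functorially in $M$, the quotient $\cE(M)$ is isomorphic to the module of functions in $\cC(M)$ that vanish at $w_0$. So the natural $G$-map $\cE(\D[I])\to\cE(\D)[I]$ is bijective for the same reason. Taking $H$-invariants commutes with taking $I$-torsion, and therefore \eqref{eq:discrete} for $M=\D[I]$ reads
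\[
0\longrightarrow\D^H[I]\longrightarrow\cC(\D)^H[I]\longrightarrow\cE(\D)^H[I]\longrightarrow\Sel(F,\D[I])\longrightarrow0.
\]
Its dual is \eqref{eq:key}.
\end{proof}

\begin{remark}
In \cite{NOR}, the Selmer group of the family is defined over $\Q$ by means of the cyclotomic deformation. Let us check that its dual is our $\Y$. Put $\tA=\bA[\![G/H]\!]$, and let $G$ act on $\TT\otimes_{\bA}\tA$ through $\brho$ and the tautological character. The group in question is $\Sel(\Q,\tD)$, where $\tD=(\TT\otimes_{\bA}\tA)\otimes_{\tA}\tA^\vee$.

The module $\tA^\vee$ consists of the locally constant functions $G/H\to\bA^\vee$. After the substitution $x\mapsto x^{-1}$, this identifies $\tD$ with $\Coind_H^G\D$, the locally constant functions $G/H\to\D$ with the action $(g\varphi)(x)=g\varphi(g^{-1}x)$. Likewise $\cC(\tD)=\Coind_H^G\cC(\D)$, as both sides are the locally constant $\D$-valued functions on $\Sigma\times G/H$. Shapiro's lemma and the first assertion of Lemma~\ref{lem:sequence} now give $\Sel(\Q,\tD)\cong\Sel(F,\D)$. A scalar $\gamma\in G/H\subset\tA^\times$ sends $\varphi$ to $x\mapsto\varphi(\gamma^{-1}x)$, which corresponds to the Galois action of $\gamma^{-1}$ on $\Sel(F,\D)$. So $\Sel(\Q,\tD)^\vee$, with the transposed action of $\tA$, is isomorphic to $\Y$.
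\end{remark}

\section{\texorpdfstring{The $\mu$- and $\lambda$-invariants along the family}{The mu- and lambda-invariants along the family}}\label{sec:invariants}
Fix a character $\eta$ of $\Delta$. A finitely generated torsion $\OO[\![\Gamma]\!]$-module has $\mu=0$ exactly when it is finitely generated over $\OO$, and $\lambda$ is then its $\OO$-rank. (Counting $\Z_p$-ranks instead multiplies every $\lambda$ by $[\K:\Q_p]$.) The invariants of $\Y_k^\eta$ are defined because this module is finitely generated and torsion, as a consequence of \cite[Theorem~12.4]{Kato}. That fact plays no part in the proofs, where $\mu=0$ simply stands for finite generation over $\OO$.

\begin{theorem}\label{thm:mu}
The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Y^\eta$ is finitely generated over $\bA$;
\item $\mu(\Y_k^\eta)=0$ for every $k\in Z$;
\item $\mu(\Y_k^\eta)=0$ for some $k\in Z$;
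\item $U_2^\eta/\m U_2^\eta$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I\subseteq\m$ be an ideal. By \eqref{eq:key}, $\Y_I^\eta$ is a submodule of $U_2^\eta/IU_2^\eta$ with finitely generated quotient. As $\bA$ is noetherian, $\Y_I^\eta$ is finitely generated over $\bA$ if and only if $U_2^\eta/IU_2^\eta$ is. By the topological Nakayama lemma \cite[Chapter~V, \S2]{NSW}, a compact $\bA$-module is finitely generated if and only if its reduction modulo $\m$ is finite. Thus, whatever $I$ is, the finite generation of $\Y_I^\eta$ is equivalent to~(4). Take $I=(0)$ and $I=P_k$.
\end{proof}

\begin{theorem}\label{thm:lambda}
If the conditions of Theorem~\ref{thm:mu} hold, then $\lambda(\Y_k^\eta)=\rank_{\bA}\Y^\eta$ for all but finitely many $k\in Z$.
\end{theorem}

\begin{proof}
By (4) and Nakayama's lemma, all three modules $U_i^\eta$ are finitely generated. Each is therefore the cokernel of a matrix over $\bA$. A non-zero minor has only finitely many zeros in $Z$, so for all but finitely many $k$ the three matrices keep their ranks when evaluated at $k$. For these $k$, the sequence \eqref{eq:key}, taken with $I=P_k$ and then with $I=(0)$, gives
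\[
\rank_\OO\Y_k^\eta=\sum_{i=0}^2(-1)^i\rank_\OO\big(U_i^\eta/P_kU_i^\eta\big)=\sum_{i=0}^2(-1)^i\rank_{\bA}U_i^\eta=\rank_{\bA}\Y^\eta.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{intro:main}.

\section{Examples}\label{sec:examples}
Suppose that $M=\D[\m]\cong\TT/\m\TT$ is reducible. Then the conditions of Theorem~\ref{thm:mu} hold for every $\eta$. The reduction to class groups that shows this is due to Coates and Sujatha for elliptic curves (see \cite[\S3]{CS05} and \cite[\S2]{DRS}), and in our notation it runs as follows.

Let $M_1,M_2$ be the two Jordan--H\"older factors of $M$, and let $L$ be the compositum of $F$ and the fields they cut out. Then $L$ is the cyclotomic $\Z_p$-extension of an abelian number field. By the Ferrero--Washington theorem \cite{FW79}, the Galois group $\mathfrak{X}$ of its maximal unramified abelian pro-$p$ extension is finitely generated over $\Z_p$. So $\Sel(L,M_j)\subseteq\Hom(\mathfrak{X},\kappa)$ is finite, and $\cE(M_j)^{H_L}$ is finite by \eqref{eq:discrete}. The functor $\cE(-)^{H_L}$ is left exact, hence $\cE(M)^{H_L}$ is finite. So is its subgroup $\cE(M)^H$, which is the dual of $U_2/\m U_2$.

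For instance, take $p=7$, $N=1$ and Ramanujan's cusp form $\sum\tau(n)q^n$ of weight $12$. Since $\tau(7)=-2^3\cdot7\cdot13\cdot23$, one of its $7$-stabilizations has slope $1$, and it belongs to a Coleman family. The classical congruence $\tau(\ell)\equiv\ell+\ell^4\pmod 7$ for primes $\ell\neq7$ shows that the residual representation is reducible. In this non-ordinary family, for each $\eta$, we thus have $\mu(\Y_k^\eta)=0$ for all $k\in Z$, and $\lambda(\Y_k^\eta)$ is constant outside a finite set of weights.

\end{document}
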